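\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newcommand{\gt}{\overline{\theta}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\begin{document}

\title{\bf Graph Products, Clique-Sums\\ and Geometric Thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Draw a graph with straight edges, and colour the edges so that no two of the same colour cross. The fewest colours with which this can be done is the \emph{geometric thickness}. Dujmovi\'c and Wood proved that its maximum over graphs of treewidth $k$ is $\ceil{k/2}$, which is also the maximum thickness. This paper extends their theorem in two directions.

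First, replace each vertex of a graph of treewidth $k$ by a clique of order $\ell$. We show that the maximum thickness and maximum geometric thickness of the resulting graphs are both $\ceil{k\ell/2}$, except possibly when $k=2$ and $\ell\geq3$ is odd, where a gap of one remains. The case $\ell=1$ is the theorem of Dujmovi\'c and Wood. Second, for $k\geq3$ the bound $\ceil{k/2}$ still holds for arbitrary clique-sums of graphs of treewidth $k$, planar graphs, and certain more general graphs. It follows that $K_5$-minor-free graphs have geometric thickness at most $2$, which answers a question of Dujmovi\'c and Wood, and that clique-sums preserve bounded geometric thickness.
\end{abstract}

\section{Introduction}

A standard way to measure how far a graph is from being planar is to count the planar subgraphs needed to cover its edges. This number is the \emph{thickness}. If the subgraphs must appear without crossings in one straight-line drawing of the whole graph, then it is the \emph{geometric thickness}. The two can be far apart: Eppstein~\cite{Epp04} constructed graphs with thickness $3$ and arbitrarily large geometric thickness. Dujmovi\'c and Wood~\cite{DW} proved that, nevertheless, both parameters have maximum value $\ceil{k/2}$ on the graphs of treewidth $k$. This remains the bound quoted in later work~\cite{DFFGN,JRRS}.

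Since the bound is attained, it can only be improved by weakening the hypothesis. The lower bound comes from many vertices that share $k$ neighbours, and so it concerns the separators of a graph. Treewidth also restricts the pieces between the separators, to $k+1$ vertices each. We show that much larger pieces can be drawn with no additional colours. In our first theorem the pieces are cliques up to twice as large as the separators. In our second theorem they have unbounded treewidth.

Section~\ref{sec:background} gives the definitions and the lower bound, and Section~\ref{sec:results} states the results. Both upper bounds use a substitution method that is set out in Section~\ref{sec:approach}. They are proved in Sections~\ref{sec:products} and~\ref{sec:sums}. Some questions are collected in Section~\ref{sec:open}.

\section{Background Graph Theory}\label{sec:background}

All graphs are finite and simple. Two edges are \emph{independent} if they have no common endpoint. The thickness and geometric thickness of $G$ are denoted by $\theta(G)$ and $\gt(G)$. For a class $\G$, we write $\theta(\G)$ and $\gt(\G)$ for their maxima over $\G$.

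A \emph{$k$-tree} is a graph built from $K_k$ by repeatedly \emph{adding a vertex onto} a $k$-clique, that is, joining a new vertex to all of that clique. The class $\T_k$ of graphs with treewidth at most $k$ consists of the subgraphs of $k$-trees.

The \emph{strong product} $H\boxtimes K_\ell$ is obtained from $H$ by replacing each vertex by an $\ell$-clique and each edge by a complete bipartite graph. Let $\T_{k,\ell}$ be the class of subgraphs of the graphs $H\boxtimes K_\ell$ with $H\in\T_k$. Thus $\T_{k,1}=\T_k$. These classes are basic objects of product structure theory; see~\cite{ISW}.

For a class $\G$, let $\G^\oplus$ be the class of subgraphs of \emph{clique-sums} of members of $\G$. That is, $\G^\oplus$ consists of the subgraphs of those graphs that have a tree-decomposition in which every bag induces a member of $\G$ and adjacent bags intersect in a (possibly empty) clique. A graph is \emph{$a$-apex} if it can be made planar by deleting at most $a$ vertices.

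Our lower bounds all come from a well-known edge count; see~\cite{BHM,DEH}.

\begin{proposition}\label{prop:lower}
If $b>a(a-1)$ then $\theta(K_{a,b})\geq\ceil{a/2}$. Hence $\theta(\T_{k,\ell})\geq\ceil{k\ell/2}$.
\end{proposition}

\begin{proof}
A planar subgraph of $K_{a,b}$ has at most $2(a+b)$ edges, and $ab/(2a+2b)>(a-1)/2$. For every $b$ we have $K_{k,b}\in\T_k$, and so $K_{k\ell,b\ell}\in\T_{k,\ell}$.
\end{proof}

\section{Main Results}\label{sec:results}

Table~\ref{tab:results} compares our results with the earlier bounds known to us.

\begin{table}[h]
\caption{Maximum geometric thickness.}\label{tab:results}
\begin{center}
\begin{tabular}{r|cc}\hline
class & earlier upper bound & this paper\\\hline
$\T_{1,\ell}$ & $\ell$ \cite{DW} & $\ceil{\ell/2}$\\
$\T_{k,\ell}$ ($k\neq2$, or $\ell$ even) & $\lfloor(k+1)\ell/2\rfloor$ \cite{DW} & $\ceil{k\ell/2}$\\
$\T_{2,\ell}$ ($\ell\geq3$ odd) & $\lfloor 3\ell/2\rfloor$ \cite{DW} & $\ell$ or $\ell+1$\\
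$(\T_k\cup\text{planar})^\oplus$, $k\geq3$ & finite \cite{Bla} & $\ceil{k/2}$\\
$K_5$-minor-free & finite \cite{Bla} & $2$\\
$\G^\oplus$ & -- & at most $17\,\gt(\G)^2$\\\hline
\end{tabular}
\end{center}
\end{table}

\begin{theorem}\label{thm:product}
Let $k,\ell\geq1$. Unless $k=2$ and $\ell\geq3$ is odd,
\[
\theta(\T_{k,\ell})=\gt(\T_{k,\ell})=\ceil{k\ell/2}\enspace.
\]
In the remaining case, both parameters lie in $\{\ell,\ell+1\}$.
\end{theorem}

With $\ell=1$, Theorem~\ref{thm:product} is the main theorem of~\cite{DW}, which our proof does not use. The treewidth of graphs in $\T_{k,\ell}$ can be as large as $(k+1)\ell-1$, so Theorem~\ref{thm:product} saves about $\ell/2$ colours over the treewidth bound. For $k=1$, where $\T_{1,\ell}$ is the class of graphs with tree-partition-width at most $\ell$, this is a factor of two. Since $K_{2\ell}=K_2\boxtimes K_\ell$, the theorem also contains the bound $\gt(K_n)\leq\ceil{n/4}$ of Dillencourt, Eppstein and Hirschberg~\cite{DEH}.

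Albertson, Boutin and Gethner~\cite{ABG} bounded the thickness of $H\boxtimes K_\ell$ by splitting $H$ into forests; also see~\cite{Epp23}. That approach gives $\theta(\T_{k,\ell})\leq k\ceil{\ell/2}$, but it does not give straight-line drawings. So when $k=1$ or $\ell$ is even, only the geometric half of Theorem~\ref{thm:product} is new.

We now turn to clique-sums. For $t\geq2$, let $\B_t$ be the class of graphs that
\begin{enumerate}
\item[(a)] have treewidth at most $2t$, or
\item[(b)] are $(t-2)$-apex, or
\item[(c)] have geometric thickness at most $\sqrt{t/17}$.
\end{enumerate}

\begin{theorem}\label{thm:sums}
For every integer $t\geq2$,
\[
\theta(\B_t^\oplus)=\gt(\B_t^\oplus)=t\enspace.
\]
\end{theorem}

The upper bound in~\cite{DW} is the case in which all summands are of type (a). Already for $t=2$, type (b) allows every planar graph as a summand.

J\"unger, Mutzel, Odenthal and Scharbrodt~\cite{JMOS} proved that $K_5$-minor-free graphs have thickness at most $2$. Dujmovi\'c and Wood~\cite[Section~10]{DW} asked for their maximum geometric thickness. By Wagner's theorem~\cite{Wag}, each of these graphs is a subgraph of a clique-sum of planar graphs and copies of the $8$-vertex M\"obius ladder, which has treewidth $4$. So it belongs to $\B_2^\oplus$. Since $K_{3,3}$ has no $K_5$-minor, we obtain the answer.

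\begin{corollary}
The maximum geometric thickness of a $K_5$-minor-free graph is $2$.
\end{corollary}

Summands of type (c) give the following closure property.

\begin{corollary}\label{cor:closure}
If $\gt(\G)\leq s$ then $\gt(\G^\oplus)\leq17s^2$.
\end{corollary}

\section{General Approach}\label{sec:approach}

Dujmovi\'c and Wood~\cite{DW} place each new vertex close to an earlier vertex $v$, on the side opposite the neighbour of $v$ that it lacks, and copy the colours at $v$. We keep this idea, but insert a whole subgraph at a time. Seen from a tiny copy of the subgraph, the older vertices are just directions, and the edges to them are rays. Dillencourt et al.~\cite{DEH} use rays in this way to draw $K_n$, and we also borrow their zig-zag paths in a regular polygon.

A \emph{rooted graph} $(G,S)$ is a graph $G$ with a set $S\subseteq V(G)$ of \emph{roots}. Edges between roots are disregarded. A \emph{frame} assigns a colour and a direction to each root, so that distinct roots of the same colour have distinct directions. Opposite directions count as distinct. Two frames are \emph{close} if they assign the same colours and close directions.

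A \emph{drawing} of $(G,S)$ in a frame places the non-roots at distinct points of the plane. An edge between non-roots is a closed segment, and may have any colour. An edge from a non-root $v$ to a root $u$ is the closed ray from $v$ in the direction of $u$, and has the colour of $u$. A set of edges is \emph{clean} if any two independent edges in it are disjoint. A drawing is \emph{clean} if each colour class is clean. Note that adjacent edges are allowed to overlap. A choice of parameters is \emph{generic} if it avoids a suitable set of measure zero.

\begin{observation}\label{obs:stable}
Let $A$ and $B$ be disjoint closed segments or rays, other than two rays with the same direction. Then $A$ and $B$ remain disjoint under all sufficiently small changes of their endpoints and directions. Hence a clean colour class remains clean under all sufficiently small changes of the vertex positions and the frame.
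\end{observation}

\begin{proof}
Otherwise there are intersecting pairs converging to $(A,B)$. If their intersection points have a bounded subsequence then $A$ meets $B$. If not, then $A$ and $B$ are rays with the same direction.
\end{proof}

In particular, the vertices of a clean drawing can be moved into general position, where adjacent edges meet only at their common endpoint. So if $(G,S)$ has a clean drawing with $t$ colours, then $\gt(G-S)\leq t$.

Let $p$ be a non-root in a drawing. The \emph{frame at $p$} assigns to each neighbour $u$ of $p$ the colour of $pu$ and the direction in which $pu$ leaves $p$. We use this term only when the assignment is a frame.

\begin{lemma}\label{lem:sub}
Let $p$ be a non-root in a clean drawing of $(G,S)$. Let $(G',N_G(p))$ be a rooted graph with $V(G)\cap V(G')=N_G(p)$ that has a clean drawing in the frame at $p$. Then the drawing of $G-p$ extends to a clean drawing of $((G-p)\cup G',S)$ that uses no further colours.
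\end{lemma}

\begin{proof}
Apply Observation~\ref{obs:stable} to both drawings, and move $p$ slightly so that it lies on no edge of $G-p$. Take $p$ as the origin. Place the non-roots of $G'$ as in the drawing of $G'$ scaled by a small $\varepsilon>0$, and keep all colours. Consider two independent edges $e$ and $f$ of the same colour, with $f$ in $G'$.

Suppose that $e$ is in $G-p$. If $f$ joins two non-roots of $G'$, then $f$ is within distance $O(\varepsilon)$ of the origin, and so misses $e$. Otherwise $f=vu$ with $u\in N_G(p)$. Then $e$ and $pu$ are independent and have the same colour. They are therefore disjoint and, being closed segments or rays, at positive distance. Every point of $f$ is within distance $O(\varepsilon)$ of $pu$. So $f$ misses $e$.

Suppose that $e$ is in $G'$, and scale the plane by $1/\varepsilon$. The non-roots of $G'$ return to their original positions. Each edge $vu$ with $u\in N_G(p)$ lies in a ray from $v$ whose direction tends, as $\varepsilon\to0$, to that of $u$ in the frame at $p$. So $e$ misses $f$ for small $\varepsilon$, by Observation~\ref{obs:stable}.
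\end{proof}

We say that $G'$ is \emph{substituted} for $p$. A vertex that is introduced for this purpose is a \emph{port}. Ports will be pairwise non-adjacent, so substituting for one does not change the frames at the others.

Most of our colour classes have the following form. Let $e$ be a direction, and let $Y$ be a finite set of points. Two points of $Y$ are \emph{consecutive} if no point of $Y$ is strictly between the lines through them parallel to $e$.

\begin{lemma}\label{lem:lines}
Suppose that no two points of $Y$ are on a line parallel to $e$. Let $u^+$ and $u^-$ be roots with directions $e$ and $-e$. Let $a,b\in Y$, possibly equal, and let $p=a-\alpha e$ and $q=b+\beta e$ with $\alpha,\beta>0$. Then the following edges form a clean set:
\begin{itemize}
\item $yu^+$ and $yu^-$ for all $y\in Y$;
\item $pa$, $pu^-$, $qb$ and $qu^+$;
\item the segments between consecutive points of $Y$.
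\end{itemize}
\end{lemma}

\begin{proof}
The lines through $Y$ parallel to $e$ cut the plane into open strips. The interior of each edge of the third kind has a strip to itself. All other edges lie on the lines. On the line through $y$, two edges on opposite sides of $y$ meet only if both end at $y$. Two edges on the same side of $y$ both belong to the triangle $pau^-$ or both belong to the triangle $qbu^+$, and so are adjacent.
\end{proof}

\section{Constructions for Products}\label{sec:products}

This section proves Theorem~\ref{thm:product}. We first reduce the problem to drawing one small graph.

\subsection{The Template}

The rooted graph $(\Gamma,S)$ consists of:
\begin{itemize}
\item an $\ell$-clique $C$;
\item roots $u_{g,c}$ for $1\leq g\leq k$ and $c\in C$, each adjacent to all of $C$;
\item a port $p_0$ adjacent to all the roots;
\item for $1\leq g\leq k$, a port $p_g$ adjacent to all of $C$ and to all roots $u_{h,c}$ with $h\neq g$.
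\end{itemize}
For $g\geq1$, identify the neighbourhood of $p_g$ with $S$ by letting $c$ stand for $u_{g,c}$. The frame at every port is then a frame on $S$.

\begin{lemma}\label{lem:template}
Suppose there is a frame $F$ such that $(\Gamma,S)$ has clean drawings in $F$, with colours $1,\dots,t$, in which the frames at all the ports are arbitrarily close to $F$. Then $\gt(\T_{k,\ell})\leq t$.
\end{lemma}

\begin{proof}
Let $U_0$ consist of the roots alone. Obtain $U_{n+1}$ by substituting a copy of $U_n$ for each port of $\Gamma$. If $U_n$ has a clean drawing in $F$, then it has one in every frame close enough to $F$, by Observation~\ref{obs:stable}. Lemma~\ref{lem:sub} then gives a clean drawing of $U_{n+1}$ in $F$. Hence $\gt(U_n-S)\leq t$ for all $n$.

The graph $U_n-S$ is the strong product of $K_\ell$ with the corresponding graph for $\ell=1$. So it suffices to show that for $\ell=1$, every $k$-tree is contained in some $U_n-S$. We can build $U_n$ from a single port adjacent to $S$ by substituting $\Gamma$ for all ports $n$ times, and deleting the final ports. Call a $k$-clique of non-roots \emph{available} if it is the neighbourhood of a port at some stage. Following the ports $p_1,\dots,p_k$ in turn leads to an available clique. Through the ports $p_0$, arbitrarily many vertices are added onto each available clique $K$. When $v$ is added onto $K$, every $k$-subset of $K\cup\{v\}$ is available. Thus the construction of any $k$-tree can be imitated.
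\end{proof}

The edges inside $C$ will be coloured using the next lemma.

\begin{lemma}\label{lem:polygon}
Let $ab$ be a chord of a regular $N$-gon that makes an angle less than $\pi/N$ with a line $L$. Then no line parallel to $L$ through a third vertex $w$ of the polygon meets $ab$.
\end{lemma}

\begin{proof}
The inscribed angles $\angle wab$ and $\angle wba$ are at least $\pi/N$. A line through $w$ that meets the segment $ab$ makes an angle with it of at least the smaller of these two.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:product}}

The lower bound is Proposition~\ref{prop:lower}. The upper bound in the exceptional case follows from the other cases, since $\T_{2,\ell}\subseteq\T_{2,\ell+1}$. So it remains to prove the following.

\begin{proposition}
Unless $k=2$ and $\ell\geq3$ is odd, the hypothesis of Lemma~\ref{lem:template} holds with $t=\ceil{k\ell/2}$.
\end{proposition}

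\begin{proof}
Identify the plane with $\mathbb{C}$, and let $N:=2\ceil{\ell/2}$. Let $Q$ be the set of $N$-th roots of $1$ if $\ell$ is odd, and of $-1$ if $\ell$ is even. Then $Q=-Q$, and every chord of $Q$ has inclination a multiple of $\pi/N$. Put $C:=Q\setminus\{-1\}$, so that $|C|=\ell$. The only possible real point of $C$ is $1$, which is present exactly when $\ell$ is odd. Define $c^*:=-c$ for $c\neq1$, and $1^*:=1$.

Given positions for the ports, the \emph{natural frame} assigns to $u_{g,c}$ the direction of $c-p_g$. We always give the edge $p_gc$ the colour of $u_{g,c}$. So in the natural frame, the frame at every port is again the natural frame. Steps 1--3 use the natural frame, which changes whenever a port is moved.

Group the indices $1,\dots,k$ into \emph{couples} $\{1,2\},\{3,4\},\dots$, leaving $k$ over if it is odd. If $k$ is even and $\ell\geq3$ is odd, then $k\geq4$, and we call the couple $\{3,4\}$ \emph{special}. All other couples are \emph{ordinary}. Colour the roots as follows, using separate colours for different couples and for the left-over index.
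\begin{itemize}
\item An ordinary couple $\{g,g+1\}$ has one colour for each $c\in C$, shared by $u_{g,c}$ and $u_{g+1,c^*}$. This colour is \emph{axial} if $c=1$.
\item The special couple has $\ell$ colours, which are assigned in Step 2.
\item If $k$ is odd, there are $\ceil{\ell/2}$ more colours, each used on a set $\{u_{k,c},u_{k,c^*}\}$.
\end{itemize}
There are $\ceil{k\ell/2}$ colours in all. We must place the ports and colour the chords of $C$.

\medskip\noindent\textbf{Step 1: Non-axial colours of ordinary couples.}
For now, ignore the ports of the special couple. For each ordinary couple $\{g,g+1\}$, put $p_g:=-R_g$ and $p_{g+1}:=R_g$. Put $p_0:=R_0$, and if $k$ is odd then put $p_k:=0$. Here the $R_g$ are generic real numbers greater than $1$. If $k$ is even then $R_1$ is close to $1$. All the other $R_g$ are large, and their ports are called \emph{remote}. Specifically, for $c\in C\setminus\{1\}$, a line through a remote port must miss the unit disc if it is parallel to $c$ or, when $k$ is even, to $c+R_1$.

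Consider the colour of $u_{g,c}$ and $u_{g+1,-c}$, where $c\neq1$. These roots have the opposite directions $\pm(c+R_g)$. Let $Y$ be the set of non-roots other than $p_g$ and $p_{g+1}$. The slope of $c+R_g$ is an injective function of $R_g$, while $Y$ does not depend on $R_g$. So, generically, no two points of $Y$ are on a line parallel to $c+R_g$. By Lemma~\ref{lem:lines} with $(p,a,q,b)=(p_g,c,p_{g+1},-c)$, this colour class is clean.

Now suppose that $k$ is even. As $R_1\to1$, the argument of $c+R_1$ tends to half the argument of $c$. If $\ell$ is even, then these limits are the odd multiples of $\pi/(2N)$ in $(-\pi/2,\pi/2)$. So every chord makes an angle less than $\pi/N$ with some $c+R_1$. If $\ell\geq3$ is odd, then the arguments of $c+R_1$ for $c\neq1$ are
\[
\pm(j\pi/N-\eta_j)\qquad(1\leq j<N/2)\enspace,
\]
where each $\eta_j>0$ is small. So the same conclusion holds for every non-vertical chord; for a horizontal chord take $j=1$. If $\ell=1$ then $C$ has no chords.

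Give each such chord the colour of a corresponding root $u_{1,c}$. Its ends are consecutive in $Y$, by Lemma~\ref{lem:polygon} and the choice of the remote ports. So the colour classes remain clean by Lemma~\ref{lem:lines}.

\medskip\noindent\textbf{Step 2: The special couple.}
Suppose that this couple exists. Its colours will take the vertical chords. Choose a unit vector $e$ whose angle with the vertical is strictly between $0$ and $\pi/N$, and which is parallel to none of the vectors $c+R_g$. Let $n$ be the unit vector perpendicular to $e$ with positive real part. In this step, $(x,y)$ denotes the point $xe+yn$.

List $Q$ as $c_0,c_1,\dots,c_\ell$, with $y$-coordinates $y_0<y_1<\dots<y_\ell$. Then $c_0=-1$, $c_\ell=1$, and $y_{\ell-j}=-y_j$. The ports placed so far are real and outside the unit disc. So their $y$-coordinates are distinct and outside $[y_0,y_\ell]$. Choose $\sigma$ with $0<2\sigma<\min_j(y_j-y_{j-1})$, and put
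\[
p_3:=(-R,\sigma)\qquad\text{and}\qquad p_4:=(R,\sigma)\enspace.
\]
Let $u_{3,c_i}$ and $u_{4,c_j}$ share a colour when $i+j=\ell+1$. We claim that for large $R$, each of these colour classes is clean, even with all the chords $c_hc_{h+1}$ ($1\leq h<\ell$) added to it.

Divide all $x$-coordinates by $R$, which does not affect intersections, and let $R\to\infty$. By Observation~\ref{obs:stable}, it suffices to check the limit. There $p_3=(-1,\sigma)$ and $p_4=(1,\sigma)$, and the other non-roots are distinct points on the line $x=0$. The chords $c_hc_{h+1}$ lie on this line and have no vertex in their interiors. Every other edge meets the line in at most an endpoint.

The edges of this colour to the left of the line are the segment $p_3c_i$ and the rays to $u_{4,c_j}$, which have direction $(-1,y_j-\sigma)$. The rays are pairwise adjacent, and the ray from $p_3$ is adjacent to $p_3c_i$. The ray from $(0,y)$ meets $p_3c_i$ exactly when $y$ is between
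\[
2\sigma-y_j=y_{i-1}+2\sigma\qquad\text{and}\qquad y_i\enspace.
\]
The only vertex in this range is $c_i$, whose ray is adjacent to $p_3c_i$. The right side is symmetric, with $i$ and $j$ exchanged. This proves the claim.

By Lemma~\ref{lem:polygon}, every vertical chord of $C$ is of the form $c_hc_{h+1}$. Give these chords a colour of the special couple. Finally, we must add $p_3$ and $p_4$ to each set $Y$ in Step 1. For large $R$, the lines through them parallel to $c+R_g$ lie beyond all the other lines, one on each side. So Step 1 remains valid.

\medskip\noindent\textbf{Step 3: Axial colours.}
Suppose that $\ell$ is odd. For each ordinary couple $\{g,g+1\}$, rotate $p_g$ and $p_{g+1}$ anticlockwise about the point $1$, through a small generic angle $\tau_g>0$. The colour classes of Steps 1 and 2 remain clean by Observation~\ref{obs:stable}. The point $1$ lies between $p_g$ and $p_{g+1}$, so $u_{g,1}$ and $u_{g+1,1}$ have opposite directions, of inclination $\tau_g$. The non-roots other than $p_g$ and $p_{g+1}$ do not depend on $\tau_g$, so no two of them are on a line of this inclination. The axial colour class is clean by Lemma~\ref{lem:lines} with $a=b=1$.

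\medskip
For either parity of $\ell$, let $F$ be the natural frame at this stage. If $k$ is even, then every edge is coloured, every colour class is clean, and we are done.

\medskip\noindent\textbf{Step 4: The left-over index.}
Suppose that $k$ is odd. No chord has been coloured yet. Since $p_k=0$, the root $u_{k,c}$ has direction $c$. Keep $F$ and the ports fixed, and rotate $Q$ anticlockwise about $0$ through a small angle $\delta\in(0,\pi/N)$. A tilde denotes the rotated position. For small $\delta$ the colour classes of the couples remain clean, and the frames at the ports tend to $F$ as $\delta\to0$.

The lines spanned by the vectors $c\in C$ have as inclinations every second multiple of $\pi/N$. So no chord of $\tilde Q$ is parallel to any of them, and each chord of $\tilde C$ makes an angle $\delta$ or $\pi/N-\delta$ with some $c\in C$. Give that chord the colour of $u_{k,c}$.

Consider this colour for $c\neq1$. All ports except $p_k$ are remote. Since the angles $\tau_g$ are small, the lines through these ports parallel to $c$ are distinct and miss the unit disc. By Lemmas~\ref{lem:lines} and~\ref{lem:polygon}, the rays and chords of this colour form a clean set. The two remaining edges of this colour join $p_k$ to $\tilde c$ and $-\tilde c$. They are the halves of a diameter that makes an angle $\delta$ with $c$, and whose ends are therefore consecutive. The diameter and its halves are pairwise adjacent, and no other edge of this colour enters their strip. So the colour class is clean.

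For $c=1$ there is a single root, and all its rays point to the right. The same argument shows that the rays from $\tilde C$, the chords, and the edge from $p_k$ to $\tilde1$ form a clean set. It remains to show that the rays from the remote ports miss these segments. The rays from ports on the right miss the unit disc. By Step 3, the rays from ports on the left lie in the band $-\sin(\pi/N)<\operatorname{Im}z<0$. The only point of $\tilde Q$ in this band is $-\tilde1$, which is not in $\tilde C$. By Lemma~\ref{lem:polygon}, no chord of this colour meets the horizontal line through $-\tilde1$. So no such chord enters the band, and neither does the edge from $p_k$ to $\tilde1$. Thus this colour class is also clean.
\end{proof}

\section{Constructions for Clique-Sums}\label{sec:sums}

This section proves Theorem~\ref{thm:sums}. Fix $t\geq2$. All frames and drawings use the colours $1,\dots,t$.

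A frame is \emph{straight} if there are pairwise non-parallel unit vectors $e_1,\dots,e_t$ such that every root of colour $i$ has direction $e_i$ or $-e_i$. Having fixed these vectors, we call the $2t$ pairs $(i,\pm e_i)$ \emph{slots}. Each slot is occupied by at most one root. A rooted graph is \emph{flexible} if it has at most $2t$ roots and has a clean drawing in every straight frame.

To \emph{attach} a rooted graph $(G',K)$ to a graph $P$, where $K\subseteq V(P)$, is to add $G'$ to $P$ with its non-roots as new vertices.

\begin{lemma}\label{lem:ports}
Let $G$ be obtained by attaching flexible graphs to $P$, and let $S\subseteq V(P)$ with $|S|\leq2t$. Suppose that for each straight frame $F$ on $S$, ports can be added to $P$ so that:
\begin{itemize}
\item the root set of each attached graph is contained in the neighbourhood of a port, and
\item the resulting graph has a sequence of clean drawings in $F$ along which the frame at each port converges to a straight frame.
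\end{itemize}
Then $(G,S)$ is flexible.
\end{lemma}

\begin{proof}
First suppose that $V(P)=S$, in which case we do not need the two conditions. For each attached graph, place a port at a generic point and join it to the roots of that graph. Rays of one colour from different ports lie on distinct parallel lines, and the frame at each port is straight. So $(G,S)$ is flexible by Lemma~\ref{lem:sub}.

In general, assign each attached graph to a suitable port $p$. By the first paragraph, the union of the graphs assigned to $p$ is flexible when rooted at the neighbourhood of $p$. By Observation~\ref{obs:stable}, far enough along the sequence it has a clean drawing in the frame at $p$. Now apply Lemma~\ref{lem:sub} to each port.
\end{proof}

Call a graph $P$ \emph{admissible} if, for every clique $S$ of $P$ with $|S|\leq2t$, attaching flexible graphs at cliques of $P$ always gives a graph $G$ for which $(G,S)$ is flexible. The next three lemmas supply admissible graphs for the three types of summand. The first recasts the insertion step of~\cite{DW}.

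\begin{lemma}\label{lem:small}
If $(G,S')$ is flexible and $S\subseteq S'$, then $(G,S)$ is flexible. Every graph with at most $2t+1$ vertices is admissible.
\end{lemma}

\begin{proof}
Suppose that $|S|\leq2t$ and $V(P)=S\cup\{v\}$ with $v\notin S$. We show that attaching flexible graphs at arbitrary subsets of $V(P)$ gives a graph that is flexible when rooted at $S$.

Fix a straight frame on $S$, and put $v$ at the origin. For each slot $(i,d)$, place a port at a generic positive multiple of $-d$. Join it to $v$ in colour $i$, and to every root not in that slot. Place one more port at a generic point, and join it to $S$. Each colour class is clean by Lemma~\ref{lem:lines} with $a=b=v$, and the frame at each port is straight. If a root set $K$ contains $v$, then $|K\cap S|<2t$. So some slot is not occupied by a member of $K$, and the port of that slot is adjacent to all of $K$. Otherwise the last port is. Thus Lemma~\ref{lem:ports} applies.

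The first statement follows by releasing the roots in $S'\setminus S$ one at a time. For the second, let $S$ be the given clique. If $S=V(P)$, use the first paragraph of the proof of Lemma~\ref{lem:ports}. Otherwise choose $v\in V(P)\setminus S$, apply the above with root set $V(P)\setminus\{v\}$, and then use the first statement.
\end{proof}

We need the \emph{canonical ordering} of de Fraysseix, Pach and Pollack~\cite{FPP}. The vertices of a plane triangulation with outer face $xyz$ can be ordered $v_1=x,v_2=y,v_3,\dots,v_n=z$ as follows. For $j\geq3$, the vertices $v_1,\dots,v_j$ induce a triangulated disc bounded by the edge $xy$ and an $xy$-path $W_j$. For $j\geq4$, the vertex $v_j$ lies outside the previous disc, and its earlier neighbours form a subpath of $W_{j-1}$ with at least two vertices.

\begin{lemma}\label{lem:planar}
Let $T$ be a plane triangulation with at least five vertices and no separating triangle. Let $P$ be obtained from $T$ by adding a clique $A$ of at most $t-2$ vertices, each adjacent to all of $T$. Then $P$ is admissible.
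\end{lemma}

\begin{proof}
Every clique of $P$ is contained in the union of $A$ and a face of $T$. By Lemma~\ref{lem:small}, we may assume that $S=A\cup\{x,y,z\}$, where $xyz$ is the outer face. Fix a straight frame on $S$. At least two colours, say $1$ and $2$, do not occur on $A$. After a linear map, $e_1$ is horizontal and $e_2$ is vertical. Name $x,y,z$ so that a root of colour $1$ can only be $x$, pointing left, or $y$, pointing right. Call the roots whose colour is not $1$ \emph{foreign}. These include $z$ and all of $A$.

We first make an auxiliary drawing of $T-z$ in which $x$ and $y$ are roots pointing left and right, whatever their actual directions. Regard their abscissae as $-\infty$ and $+\infty$. Place $v_3$ anywhere. Its two rays form a horizontal line, and the half-plane below represents the face $xyv_3$. For $j=4,\dots,n-1$, give $v_j$ a new abscissa strictly between those of its first and last neighbours on $W_{j-1}$. Place it above all earlier vertices and above all lines spanned by edges of $W_{j-1}$. By induction, $W_j$ is the graph of a piecewise linear function, and the region below it is tiled by the faces drawn so far. Each face after the first is a triangle or a horizontal half-strip. So the auxiliary drawing has no crossings, and every face of $T$ that avoids $z$ is convex.

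Keep these positions for the non-roots. Give colour $1$ to the edges with no foreign end; they are drawn as in the auxiliary drawing. The edges to foreign roots are determined by the frame. Add three types of port.
\begin{enumerate}
\item[(1)] Place one port at a generic point above all the vertices, and join it to $S$.
\item[(2)] For each edge of $T-z$ other than $xy$, place a port at a generic point of its auxiliary image. Join it in colour $1$ to the non-foreign ends of this edge, and join it to all the foreign roots.
\item[(3)] For each face with no foreign vertex, let $b$ be its vertex of middle abscissa, which is a non-root. Place a port inside the face on the vertical line through $b$. Join it to $b$ in colour $2$, to the other two vertices of the face in colour $1$, and to $A$.
\end{enumerate}
For each face, some port is adjacent to that face and to $A$. Indeed, type (1) serves the face $xyz$. Any other face containing $z$ is served by the port on its edge opposite $z$. A face that avoids $z$ but has a foreign vertex is served by the port on the edge opposite that vertex. Type (3) serves the remaining faces.

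In colour $1$, the edges at a type-(3) port run through the interior of its own face. The edges at a type-(2) port lie along one auxiliary edge, and are adjacent to it and to each other. The edges at the type-(1) port pass above all the others. So colour $1$ is clean.

Every edge of colour $2$ is vertical. Type-(3) ports have no ray of this colour, since it does not occur on $A$. So each such edge is incident to a non-root of $T$ or to a port of type (1) or (2). These points have distinct abscissae. So colour $2$ is clean.

Now multiply the ordinates of all non-roots by $\lambda>0$, keeping the frame fixed. Colours $1$ and $2$ remain clean, since this map preserves the horizontal and vertical directions. For small $\lambda$, every line through two non-roots is vertical or nearly horizontal, and so is parallel to none of $e_3,\dots,e_t$. The colours $3,\dots,t$ are used only on rays, and are therefore clean.

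As $\lambda\to0$, the colour-$1$ edges at each port become horizontal, with at most one leaving in each direction. All other edges at the port keep their directions, and occupy distinct slots. So the frame at each port converges to a straight frame, and Lemma~\ref{lem:ports} applies.
\end{proof}

\begin{lemma}\label{lem:thin}
If $\gt(P)\leq s$, where $s\geq1$ is an integer with $17s^2\leq t$, then $P$ is admissible.
\end{lemma}

\begin{proof}
Every subgraph of $P$ has average degree less than $6s$. So the given clique $S$ has at most $6s$ vertices, and $V(P)\setminus S$ can be ordered so that each vertex has at most $6s-1$ earlier neighbours. Joining each vertex to its $j$-th earlier neighbour, if there is one, gives a rooted forest $F_j$ in which parents precede children.

Fix a straight frame on $S$, and a straight-line drawing of $P-S$ with $s$ noncrossing layers. Label each edge by its layer, the index $j$ of its forest, and the parity of the depth of its later end in $F_j$. Then each edge is the only edge with its label at its later end. There are at most $2s(6s-1)$ labels, and
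\[
6s+2s(6s-1)+1\leq17s^2\leq t\enspace.
\]
So we can treat the labels as distinct colours that do not occur on $S$, with one such colour to spare.

For each clique $K$ of $P$, add a port $p$ with neighbourhood $K$. If $K\subseteq S$, place $p$ anywhere. Otherwise, let $v$ be the last vertex of $K\setminus S$, and place $p$ very close to $v$. Give $pv$ the spare colour. For every other $u\in K\setminus S$, give $pu$ the colour of $vu$, and call $vu$ its \emph{original}. An edge of $P-S$ is its own original.

Consider two edges with the same label. If their originals are independent, then the originals are disjoint, and so are the two edges. Otherwise the originals have the same earlier end, and the two edges are adjacent. The spare colour forms disjoint tiny stars. So all these colours are clean.

Finally, perturb the non-roots generically. Then the lines through pairs of them are parallel neither to each other nor to any $e_i$. Hence the colours of the roots are clean. The edges from a port to non-roots have distinct colours that do not occur on $S$, so the frame at each port is straight. Thus Lemma~\ref{lem:ports} applies.
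\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
The lower bound follows from Proposition~\ref{prop:lower}, since $\T_{2t}\subseteq\B_t$. For the upper bound, let $G$ have a tree-decomposition in which every bag induces a member of $\B_t$ and adjacent bags intersect in cliques.

We refine the bags with more than $2t+1$ vertices. Add edges to each such bag of type (a) to make it a $2t$-tree, and split it into $(2t+1)$-cliques. Add edges to each remaining such bag of type (b) to make it the complete join of a triangulation and a clique $A$ with $|A|\leq t-2$. Split it repeatedly at the union of $A$ and a separating triangle. Each resulting bag is as in Lemma~\ref{lem:planar}, or has at most $t+2$ vertices. The added edges do not affect other bags, since two vertices that share two bags are already adjacent. Every clique of an old bag lies in one of its new bags, so the new bags again form a tree-decomposition.

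By Lemmas~\ref{lem:small}--\ref{lem:thin}, every bag now induces an admissible graph. Merge adjacent bags whenever one contains the other. Adjacent bags then intersect in a clique that is a proper subset of both. According to the type of either bag, this clique has at most $2t$, at most $t+1$, or at most $6s$ vertices, where $17s^2\leq t$. In every case it has at most $2t$ vertices.

Root the tree. For a node $x$, let $G_x$ be the subgraph induced by the bags at $x$ and its descendants. Let $S_x$ be the intersection of the bag at $x$ with its parent bag, with $S_x=\emptyset$ at the root. By admissibility and induction from the leaves, every $(G_x,S_x)$ is flexible. Hence $(G,\emptyset)$ has a clean drawing with $t$ colours, and $\gt(G)\leq t$.
\end{proof}

\section{Open Problems}\label{sec:open}

\paragraph{Series-Parallel Graphs:} We have not determined $\gt(\T_{2,\ell})$ for odd $\ell\geq3$. Our construction needs a second couple for the vertical chords. Is $\gt(\T_{2,3})$ equal to $3$ or to $4$?

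\paragraph{Apex Vertices:} Clique-sums of $a$-apex graphs have geometric thickness at most $a+2$ by Theorem~\ref{thm:sums}. They include all $(a+3)$-trees, so the maximum is at least $\ceil{(a+3)/2}$. What is its exact value?

\paragraph{Clique-Sums:} Can the quadratic bound in Corollary~\ref{cor:closure} be made linear? The constant would have to be at least $2$, since $\gt(K_{k+1})\leq\ceil{(k+1)/4}$ and $\gt(\T_k)=\ceil{k/2}$.

\end{document}
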